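\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\sfd}{\mathsf d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\ind}{\mathbf 1}

\title{Statistical guarantees for generative models without chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schreuder, Brunel and Dalalyan bounded the risk of a generative model
fitted to noisy and contaminated data, with a rate governed by the latent
dimension. We give a short proof of their bound from first principles.
Taylor's formula, averaged over its base point, reduces the supremum over
all test functions to the variance of a sample mean. The proof uses no
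metric entropy, chaining, wavelets or Fourier series, and its constants
are explicit. We also correct the coefficients of the noise and
contamination terms in the original statement, and show that the corrected
ones are optimal.
\end{abstract}

\section{Introduction}

A generative model turns a simple latent variable of dimension $d$ into
artificial data in a space of much larger dimension $D$. One would like
the number of examples needed to train it to be dictated by $d$. The main
result of Schreuder, Brunel and Dalalyan \cite[Theorem~2]{SBD} is a
guarantee of this kind. If the true generator and the test functions have
$\alpha$ bounded derivatives, then the stochastic error of the empirical
risk minimizer is at most of order $n^{-\alpha/d}\vee n^{-1/2}$, with an
extra logarithm when $d=2\alpha$. Noise and outliers add linear terms.

The difficult step is to control an empirical process uniformly over an
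infinite-dimensional ball of smooth functions. We show that two elementary
facts suffice.
\begin{itemize}
\item[{\bf [F1]}] \emph{By Taylor's formula, a smooth function is a
mixture of local averages of its derivatives. The kernels of these
averages do not depend on the function.}
\item[{\bf [F2]}] \emph{Averaging $n$ independent copies of a random
variable divides its variance by $n$.}
\end{itemize}
The first fact removes the supremum, and the second bounds what is left.

We use the following notation. We write $Q=[0,1]^d$ and let $\cU_d$ be the
uniform law on $Q$. The image of a measure $P$ under a map $g$ is
$g\sharp P$, and $P(h)=\int h\,dP$. For a multi-index $k$, the symbols
$|k|$, $k!$, $x^k$ and $\partial^k$ have their usual meaning. Throughout,
$\alpha$ is a positive integer. For a cube $\mathcal X$, the class
$\cW^\alpha(\mathcal X,L)$ consists of the functions
$h\in C^\alpha(\mathcal X,\R)$ such that $\|\partial^kh\|_\infty\le L$
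whenever $|k|\le\alpha$. The rate of interest is
\[
r_n=\frac{1+\ind_{d=2\alpha}\log n}{n^{\alpha/d}\wedge n^{1/2}} .
\]

Section~\ref{sec:related} reviews earlier proofs and
Section~\ref{sec:problem} recalls the model. Section~\ref{sec:warm}
explains the idea on the latent sample. The risk bound is stated in
Section~\ref{sec:main}, and Section~\ref{sec:concl} concludes. Proofs are
in Section~\ref{sec:proofs}; the whole proof of the risk bound is
contained in Sections~\ref{ssec:latent} and~\ref{ssec:main}.

\section{Related work (and contributions)}\label{sec:related}

The proof in \cite{SBD} transfers the problem to the latent cube, using
Fraenkel's formula \cite{Fra} for the derivatives of a composition. It then
invokes \cite[Theorem~4]{Sch}, a bound on the distance between a law and
its empirical version which generalizes that of Dudley \cite{Dud}. This
bound rests in turn on symmetrization, Massart's finite class lemma, a
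truncated chaining argument, and the Kolmogorov--Tikhomirov estimate for
the entropy of H\"older balls.

The closest work to ours is that of Kloeckner \cite{Klo}. He avoids entropy
by expanding all the test functions in one fixed family and bounding the
fluctuations of each member of the family. For H\"older exponents up to
one, indicators of dyadic cubes are enough. For higher smoothness his proof
remains short but, as he points out, it is not elementary: it requires
Daubechies' smooth compactly supported wavelets and the decay of wavelet
coefficients of smooth functions.

A third route combines Fourier series with a smoothing step. Bobkov and
Ledoux followed it for the Wasserstein-1 distance \cite{BL1}, obtaining the
factor $\sqrt{\log n}$ when $d=2$, and for Zolotarev distances of higher
order on the torus \cite{BL2}; see also \cite{Div}. On a cube, this route
also requires making the test functions periodic. Iyer and Venkatraman
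\cite{IV} integrate the errors of Gaussian kernel estimators over all
bandwidths, much as we do below with other kernels. They work with the heat
kernel description of the $W^{-\alpha,p}$ norms, $1<p<\infty$, and
regularize the empirical measure when $\alpha$ is small.

Our contribution is a proof that keeps Kloeckner's principle but obtains
the expansion directly from Taylor's formula. There is no basis to
construct and no approximation theorem to apply. The boundary needs no
treatment, because all the segments involved stay inside the cube.

The ingredients are classical. The averaged Taylor formula is Sobolev's
integral representation, familiar from finite element theory; see
\cite{DS} and \cite[Chapter~4]{BS}. Bounding a quadrature error by the norm
of a kernel goes back to Peano. The variance computation is the usual one
for the $L^1$ error of a kernel density estimator \cite{DG}. We do not know
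of an earlier proof of the rate $r_n$ that combines them. The reduction to
the latent cube in Section~\ref{ssec:main} is that of \cite{SBD}, who
refer to Liang \cite{Lia} for a similar oracle inequality. There, we only
replace Fraenkel's formula by a count of terms.

\section{Problem statement}\label{sec:problem}

We work in the model of \cite{SBD}. The observations
$X_1,\dots,X_n\in\R^D$ satisfy the following condition, for a noise level
$\sigma\ge0$ and a contamination rate $\varepsilon\in[0,1]$.

\medskip\noindent
\textbf{Assumption A.} There are a map $g^*:Q\to[0,1]^D$, random vectors
$U_i\in Q$ and $\xi_i\in\R^D$, and a possibly random set
$\mathcal I\subset\{1,\dots,n\}$ such that
\begin{itemize}\itemsep=0pt
\item $U_1,\dots,U_n$ are independent with law $\cU_d$;
\item $\E\|\xi_i\|_2\le\sigma$ for all $i$;
\item $|\mathcal I|\ge(1-\varepsilon)n$, and $X_i=g^*(U_i)+\xi_i$ for
$i\in\mathcal I$.
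\end{itemize}
No other independence is assumed. The noise, the set $\mathcal I$ and the
outliers may all be chosen by an adversary who sees the latent sample.

Let $P^*=g^*\sharp\cU_d$ and $\widehat P_n=\frac1n\sum_i\delta_{X_i}$.
With $\cF=\cW^\alpha([0,1]^D,1)$, the distance between two laws and the
risk of a generator $g:Q\to\R^D$ are
\[
\sfd_\cF(P,P')=\sup_{f\in\cF}|P(f)-P'(f)|,
\qquad R(g)=\sfd_\cF(g\sharp\cU_d,P^*).
\]
Given a class $\cG$ of generators, the empirical risk minimizer is
\[
\widehat g_n\in\arg\min_{g\in\cG}\sfd_\cF(g\sharp\cU_d,\widehat P_n).
\]
As in \cite{SBD}, it is assumed to exist and its risk to be a random
variable.

The first-order partial derivatives of any $f\in\cF$ are bounded by one,
so that
\begin{equation}\label{eq:lip}
|f(x)|\le1,\qquad |f(x)-f(x')|\le\sqrt D\,\|x-x'\|_2 .
\end{equation}
At a point outside $[0,1]^D$, we let $f$ take its value at the nearest
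point of the cube. Then \eqref{eq:lip} holds on $\R^D$. Any other
extension satisfying \eqref{eq:lip} would serve equally well.

\section{Warming up: guarantees for the latent sample}\label{sec:warm}

We begin with the case in which the $U_i$ are observed directly. The rate
below is known \cite{Klo,Sch}; the point is its proof.

\begin{theorem}\label{thm:latent}
Let $U_1,\dots,U_n$ be independent with a common law $P$ on $Q$, and let
$\nu_n=\frac1n\sum_i\delta_{U_i}-P$. Then
\[
\E\sup_{h\in\cW^\alpha(Q,1)}|\nu_n(h)|\le7d^\alpha r_n .
\]
\end{theorem}

The proof is in Section~\ref{ssec:latent}. Here is the idea for
$\alpha=1$. Join $x$ to a point $y$ by a segment, apply the fundamental
theorem of calculus, and average over $y$:
\[
h(x)=\int_Qh(y)\,dy+\int_0^1\!\!\int_Q
\big\langle x-y,\nabla h((1-t)x+ty)\big\rangle\,dy\,dt .
\]
As $y$ runs over $Q$, the point $(1-t)x+ty$ runs over a subcube of side
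$t$. The inner integral therefore tests $\nabla h$ against a kernel of
bandwidth $t$. Since $\nabla h$ is bounded, its contribution to $\nu_n(h)$
is controlled, for all $h$ at once, by the $L^1$ fluctuation of one kernel
estimator. This fluctuation is bounded, and its mean is
$O((nt^d)^{-1/2})$. For general $\alpha$, Taylor's remainder gives the
bandwidth $t$ the weight $\alpha t^{\alpha-1}$. All three regimes of $r_n$
then come from the single integral
\begin{equation}\label{eq:I}
I_n=\int_0^1\alpha t^{\alpha-1}\min\big\{2,(nt^d)^{-1/2}\big\}\,dt .
\end{equation}

\section{Main result in the noisy setting}\label{sec:main}

\begin{theorem}\label{thm:main}
Let Assumption A hold, and let every coordinate of $g^*$ belong to
$\cW^\alpha(Q,L)$ for some $L\ge1$. Then, for every $n\ge1$,
\begin{equation}\label{eq:main}
\E[R(\widehat g_n)]\le\inf_{g\in\cG}R(g)
+2\sqrt D\,\sigma+4\varepsilon+cL^\alpha r_n,
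\qquad c=14\,d^\alpha(D+\alpha)^\alpha .
\end{equation}
\end{theorem}

This is \cite[Theorem~2]{SBD}, with the same hypotheses and the same
dependence of the last term on $n$ and $L$. One difference needs to be
pointed out. The noise and contamination terms are printed in \cite{SBD} as
$L(\sigma+2\varepsilon)$. The argument given there actually yields
$2\sqrt D\,\sigma+4\varepsilon$, once the constants in \eqref{eq:lip} and
the factor $2$ of the oracle inequality are carried through. The next
result shows that no proof can do better.

\begin{theorem}\label{thm:sharp}
Fix $\alpha$, $d$, $D$ and $L\ge1$. Suppose that numbers $a,b$ and a
sequence $\eta_n\to0$ are such that
\[
\E[R(\widehat g_n)]\le\inf_{g\in\cG}R(g)+a\sigma+b\varepsilon+\eta_n
\]
whenever the hypotheses of Theorem~\ref{thm:main} hold and $\cG$ consists
of smooth maps. Then $a\ge2\sqrt D$. If $D\ge4$, then also $b\ge4$.
\end{theorem}

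Thus the statement with $L(\sigma+2\varepsilon)$ is false for
$L<2\sqrt D$. For $L\ge2\sqrt D$ it follows from \eqref{eq:main}, since
then $2\sqrt D\,\sigma+4\varepsilon\le L(\sigma+2\varepsilon)$. So
Theorem~\ref{thm:main} gives the printed statement for every $L$ for which
it is true, and corrects it for the others.

The method also gives a little more than \cite{SBD} when $d=2\alpha$.
Theorems~\ref{thm:latent} and~\ref{thm:main} remain true with
$\sqrt{\log n}$ in place of $\log n$; see Section~\ref{ssec:log}.

\section{Conclusion and outlook}\label{sec:concl}

The risk bound of \cite{SBD} follows from Taylor's formula, the chain rule
and a variance computation. The randomness of the latent sample enters
only through that variance. Theorem~\ref{thm:main} therefore holds, with
the same proof, when the $U_i$ are only pairwise independent and when
$\cU_d$ is replaced throughout by any law on $Q$. We have not tried to
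optimize $c$. Nor have we addressed the question, raised in \cite{SBD},
of what is gained by fitting the generator to a smoothed empirical
distribution.

\section{Proofs}\label{sec:proofs}

The first two subsections prove Theorems~\ref{thm:latent}
and~\ref{thm:main}. The last two contain complements, which the risk bound
does not use.

\subsection{Proof of Theorem~\ref{thm:latent}}\label{ssec:latent}

\paragraph{Step 1: Taylor's formula.}
Let $h\in\cW^\alpha(Q,1)$ and $x,y\in Q$. Taylor's formula at $y$, with
integral remainder, reads
\[
h(x)=\sum_{|k|<\alpha}\frac{(x-y)^k}{k!}\,\partial^kh(y)
+\sum_{|k|=\alpha}\frac{(x-y)^k}{k!}\int_0^1\alpha t^{\alpha-1}\,
\partial^kh\big((1-t)x+ty\big)\,dt .
\]
Integrate over $y\in Q$ and, for each $t\in(0,1]$, substitute
$z=(1-t)x+ty$. Then $x-y=(x-z)/t$ and $dy=t^{-d}dz$, and $z$ ranges over
the cube $(1-t)x+tQ\subset Q$. In terms of the kernels
\[
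K_{k,t}(x,z)=t^{-d}\Big(\frac{x-z}t\Big)^{k}\,\ind\{z\in(1-t)x+tQ\},
\]
we obtain
\begin{equation}\label{eq:rep}
\begin{split}
h(x)={}&\sum_{|k|<\alpha}\frac1{k!}\int_QK_{k,1}(x,z)\,\partial^kh(z)\,dz\\
&+\sum_{|k|=\alpha}\frac1{k!}\int_0^1\alpha t^{\alpha-1}
\int_QK_{k,t}(x,z)\,\partial^kh(z)\,dz\,dt .
\end{split}
\end{equation}
The function $K_{k,t}(x,\cdot)$ vanishes outside a cube of volume $t^d$.
It is bounded in absolute value by $t^{-d}$, because $x-y\in[-1,1]^d$.
Hence, for every $x\in Q$,
\begin{equation}\label{eq:K}
\int_Q|K_{k,t}(x,z)|\,dz\le1,\qquad\int_QK_{k,t}(x,z)^2\,dz\le t^{-d}.
\end{equation}
For a bounded measurable kernel $K$, put
$S(K)=\int_Q|\nu_n(K(\cdot,z))|\,dz$. Integrate \eqref{eq:rep} against
$\nu_n(dx)$; Fubini's theorem applies by the first bound in \eqref{eq:K}.
Since $|\partial^kh|\le1$,
\begin{equation}\label{eq:sup}
|\nu_n(h)|\le\sum_{|k|<\alpha}\frac{S(K_{k,1})}{k!}
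+\sum_{|k|=\alpha}\frac1{k!}\int_0^1\alpha t^{\alpha-1}S(K_{k,t})\,dt .
\end{equation}
The right-hand side does not depend on $h$.

\paragraph{Step 2: the variance of a mean.}
For fixed $z$, the variable $\nu_n(K(\cdot,z))$ is a centered sample mean,
with variance at most $\frac1n\E[K(U_1,z)^2]$. As $Q$ has volume one, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:var}
\big(\E\,S(K)\big)^2\le\int_Q\E\big[\nu_n(K(\cdot,z))^2\big]\,dz
\le\frac1n\,\E\int_QK(U_1,z)^2\,dz .
\end{equation}
The second bound in \eqref{eq:K} thus yields
$\E\,S(K_{k,t})\le(nt^d)^{-1/2}$. The first one yields $S(K_{k,t})\le2$,
since $\nu_n$ is a difference of two probability measures. Insert these
bounds in \eqref{eq:sup} and use $\sum_{|k|=m}1/k!=d^m/m!$. With $I_n$ as
in \eqref{eq:I}, we get
\begin{equation}\label{eq:almost}
\E\sup_{h\in\cW^\alpha(Q,1)}|\nu_n(h)|
\le\frac{e\,d^\alpha}{\sqrt n}+\frac{d^\alpha}{\alpha!}\,I_n .
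\end{equation}

\paragraph{Conclusion.}
Splitting $I_n$ at $\tau=n^{-1/d}$ gives
$I_n\le2n^{-\alpha/d}+\alpha J_n$, where
\[
J_n=\frac1{\sqrt n}\int_\tau^1t^{\alpha-1-d/2}\,dt=
\begin{cases}
(n^{-1/2}-n^{-\alpha/d})/(\alpha-d/2),&d\ne2\alpha,\\
n^{-1/2}(\log n)/d,&d=2\alpha.
\end{cases}
\]
In the first case $|\alpha-d/2|\ge1/2$, so $J_n\le2r_n$ in both cases.
Hence $I_n\le2(1+\alpha)r_n\le4\,\alpha!\,r_n$, and the right-hand side of
\eqref{eq:almost} is at most $(e+4)d^\alpha r_n\le7d^\alpha r_n$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:main}

For every $g\in\cG$, the triangle inequality and the definition of
$\widehat g_n$ give
\begin{equation}\label{eq:oracle}
R(\widehat g_n)\le\sfd_\cF(g\sharp\cU_d,\widehat P_n)
+\sfd_\cF(\widehat P_n,P^*)\le R(g)+2\,\sfd_\cF(\widehat P_n,P^*).
\end{equation}
By \eqref{eq:lip}, we have
$|f(X_i)-f(g^*(U_i))|\le\sqrt D\,\|\xi_i\|_2+2\cdot\ind\{i\notin\mathcal I\}$
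for all $f\in\cF$ and all $i$. Let
$\nu_n=\frac1n\sum_i\delta_{U_i}-\cU_d$. Averaging over $i$, we find
\begin{equation}\label{eq:noise}
\sfd_\cF(\widehat P_n,P^*)\le\frac{\sqrt D}n\sum_{i=1}^n\|\xi_i\|_2
+2\varepsilon+\sup_{f\in\cF}|\nu_n(f\circ g^*)| .
\end{equation}

We claim that every partial derivative of $f\circ g^*$ of order
$m\le\alpha$ is a sum of at most $(D+\alpha)^m$ products of the form
\[
\big((\partial^{\beta}f)\circ g^*\big)\,
\partial^{\gamma_1}g^*_{j_1}\cdots\partial^{\gamma_p}g^*_{j_p},
\qquad p,\ |\beta|,\ |\gamma_1|,\dots,|\gamma_p|\le m .
\]
This is clear for $m=0$. Let $m<\alpha$ and differentiate such a product
once. The first factor gives rise to $D$ products by the chain rule, and
each other factor to one. These $D+p\le D+\alpha$ products have the form
required at order $m+1$, which proves the claim.

Each product is bounded in absolute value by $L^p\le L^\alpha$. Therefore
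$f\circ g^*\in\cW^\alpha(Q,(D+\alpha)^\alpha L^\alpha)$ for all $f\in\cF$.
By \eqref{eq:noise} and Theorem~\ref{thm:latent},
\[
\E\,\sfd_\cF(\widehat P_n,P^*)\le\sqrt D\,\sigma+2\varepsilon
+7d^\alpha(D+\alpha)^\alpha L^\alpha r_n .
\]
Together with \eqref{eq:oracle}, this proves \eqref{eq:main}. \qed

\subsection{Proof of the lower bounds in Theorem~\ref{thm:sharp}}

In both examples $g^*\equiv0$ and $\cG=\{g^*,g\}$ for a smooth map $g$, so
that $P^*=\delta_0$ and $\inf_\cG R=0$. Let $v=(1/D,\dots,1/D)$. The
functions $f_1(x)=\sin(x_1+\dots+x_D)$ and $f_2(x)=\cos(x_1+\dots+x_D)$
belong to $\cF$.

\paragraph{Noise.}
Fix $\theta\in(1,2)$ and take $s\in(0,1/2)$ so small that
$(\theta-1)s<\sin s$. Let $X_i=\xi_i=sv$ for all $i$, so that Assumption~A
holds with $\sigma=s/\sqrt D$ and $\varepsilon=0$. Let $g\equiv\theta sv$.
Using \eqref{eq:lip} for the first inequality and $f_1$ for the last,
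\[
\sfd_\cF(g\sharp\cU_d,\widehat P_n)\le(\theta-1)s<\sin s
\le\sfd_\cF(P^*,\widehat P_n).
\]
Hence $\widehat g_n=g$ for every $n$, and testing with $f_1$ gives
$R(g)\ge\sin(\theta s)$. Letting $n\to\infty$, we get
$\sin(\theta s)\le as/\sqrt D$. Letting $s\to0$ and then $\theta\to2$
yields $a\ge2\sqrt D$.

\paragraph{Contamination.}
Let $D\ge4$, so that $\pi v\in[0,1]^D$. Take $\sigma=0$,
$\varepsilon=1/4$ and $n$ divisible by $4$, and place $n/4$ outliers at
$\pi v$. Then $\widehat P_n=\frac34\delta_0+\frac14\delta_{\pi v}$, and
testing with $f_2$ gives $\sfd_\cF(P^*,\widehat P_n)\ge1/2$.

Fix $s\in(0,1/8)$ and a smooth function $\psi:[0,1]\to[0,1]$ equal to $1$
on $[0,\frac12-2s]$ and to $0$ on $[\frac12-s,1]$. Let
$g(u)=\psi(u_1)\pi v$. The law $\widehat P_n$ is the image of $\cU_d$ under
$u\mapsto\ind\{u_1\le\frac14\}\pi v$, and this map agrees with $g$ unless
$\frac14<u_1<\frac12-s$. Hence
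$\sfd_\cF(g\sharp\cU_d,\widehat P_n)\le2(\frac14-s)<\frac12$, and
$\widehat g_n=g$. Testing with $f_2$,
\[
R(g)\ge\int_0^1\big(1-\cos(\pi\psi(u_1))\big)\,du_1\ge1-4s .
\]
Letting $n\to\infty$ and then $s\to0$ yields $1\le b/4$. \qed

\subsection{The square root of the logarithm}\label{ssec:log}

Let $d=2\alpha$, $|k|=\alpha$ and $\tau=n^{-1/d}$. In \eqref{eq:rep}, merge
the bandwidths above $\tau$ into one kernel
$\overline K_k=\int_\tau^1\alpha t^{\alpha-1}K_{k,t}\,dt$ before taking
absolute values. The integral in \eqref{eq:sup} may then be replaced by
$2\tau^\alpha+S(\overline K_k)$. The bounds $|K_{k,t}|\le t^{-d}$ and
\eqref{eq:K} give $\int_Q|K_{k,s}(x,z)K_{k,t}(x,z)|\,dz\le t^{-d}$.
Expanding the square and using this for $s\le t$, we obtain
\[
\int_Q\overline K_k(x,z)^2\,dz
\le2\int_\tau^1\alpha t^{\alpha-1-d}\int_0^t\alpha s^{\alpha-1}\,ds\,dt
=2\alpha\int_\tau^1\frac{dt}t=\log n .
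\]
By \eqref{eq:var}, inequality \eqref{eq:almost} holds with
$(2+\sqrt{\log n})/\sqrt n$ in place of $I_n$.
Theorems~\ref{thm:latent} and~\ref{thm:main} follow as before, with the
same constants and with $r_n$ replaced by $(1+\sqrt{\log n})/\sqrt n$. \qed

\end{document}
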